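\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Ergodic problems without convexity or monotonicity]{Generalized ergodic problems without convexity or monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hamilton--Jacobi equation of contact type $H(x,u,Du)=c$ on the flat torus, assuming neither convexity in $Du$ nor monotonicity in $u$.
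We prove that it has a solution exactly when it has a subsolution and a supersolution, ordered or not. The admissible constants $c$ therefore form a nonempty interval, and the growth condition behind this fact is sharp.
We then associate with $H$ a family of measures, defined by a linear inequality, and show that two solutions can differ only where such a measure is present. This gives uniqueness sets, with a Lipschitz stability estimate, for every coercive $C^1$ Hamiltonian.
For strictly convex $H$ the criterion reduces to invariant measures of the characteristic flow. In general it does not: one shock can produce a continuum of solutions in a region without any recurrence.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\[
{\rm (E)}\qquad H(x,u,Du)=c\qquad\text{in }\T^n,
\]
posed on the flat torus $\T^n=\R^n/\Z^n$. The Hamiltonian $H=H(x,r,p)$ is given. Both the function $u$ and the constant $c$, which we call the \emph{level}, are unknown. Solutions, subsolutions and supersolutions are continuous, and are understood in the viscosity sense.

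Jing, Mitake and Tran \cite{JMT} called (E) the generalized ergodic problem and raised two questions about it. The first is when it can be solved. The second is why its solutions fail to be unique, and on which sets they are determined. They proved that some level admits a solution, and they constructed a uniqueness set when $H$ is nondecreasing in $r$ and convex in $(r,p)$. The later work discussed below relaxes the monotonicity but keeps convexity in $p$. Our aim is to treat both questions with neither hypothesis. In this generality there is no comparison principle, and no Lagrangian formula for solutions.

\subsection{Assumptions}
The following conditions are used.
\begin{itemize}
\item[(A1)] $H$ is continuous, and $H(x,r,p)\to+\infty$ as $|p|\to\infty$, uniformly for $x\in\T^n$ and for $r$ in bounded sets.
\item[(A2)] For each $c\in\R$ there is a continuous $\omega_c:[0,\infty)\to(0,\infty)$ such that
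\[
\int_0^\infty\frac{d\rho}{\omega_c(\rho)}=\infty,
\qquad\text{and}\qquad
H(x,r,p)\le c\ \Longrightarrow\ |p|\le\omega_c(|r|).
\]
\item[(A3)] $H\in C^1(\T^n\times\R\times\R^n)$.
\end{itemize}
The existence results need (A1), (A2), and the uniqueness results need (A1), (A3). Condition (A2) holds, with $\omega_c$ affine, if $H$ is uniformly Lipschitz in $r$ and is either superlinear in $p$, as in \cite{JMT}, or convex and coercive in $p$.

\subsection{Main results}
Let $\fC$ be the set of levels at which (E) has a solution.

\begin{thm}\label{thm:exist}
Assume {\rm (A1), (A2)}. Then {\rm (E)} has a solution at level $c$ if and only if it has a subsolution and a supersolution at level $c$. No order between the two is required. The set $\fC$ is a nonempty interval, with endpoints
\[
c_-=\inf\{c:\text{a subsolution exists}\},\qquad
c_+=\sup\{c:\text{a supersolution exists}\}.
\]
\end{thm}

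Perron's method \cite{Is}, \cite[Theorem 1.1]{JMT} requires the subsolution to lie below the supersolution, and \cite[Theorem 1.2]{JMT} produces one unspecified level. For Tonelli Hamiltonians, Wang and Yan \cite{WY} proved that $\fC$ is an interval and found its endpoints by means of the Lax--Oleinik semigroup. Our proof is topological. It follows the use of continua of solutions by Amann, Ambrosetti and Mancini \cite{AAM} for elliptic equations with unordered barriers. It also gives a multiplicity result, Proposition \ref{prop:two}.

Coercivity alone does not suffice for existence. The next result locates the threshold.

\begin{thm}\label{thm:sharp}
Let $h$ be an increasing homeomorphism of $[0,\infty)$.
\begin{itemize}
\item[(i)] If $\int_1^\infty h(s)s^{-2}\,ds=\infty$, then Theorem \ref{thm:exist} applies to every continuous $H$ satisfying $H\ge h(|p|)-C(1+|r|)$ for some $C>0$.
\item[(ii)] If $\int_1^\infty h(s)s^{-2}\,ds<\infty$, then there is a Lipschitz function $V$ such that $\fC=\emptyset$ for $H=h(|p|)-r+V(x)$.
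\end{itemize}
\end{thm}

We turn to uniqueness. Assume (A1), (A3), and fix the level $c$. Put $Z=\{H=c\}\subset\T^n\times\R\times\R^n$, and let
\[
X=\big(D_pH,\ p\cdot D_pH,\ -D_xH-pH_r\big)
\]
be the characteristic vector field. For a function $\Phi(x,r,p)$, set
\[
\cL\Phi=X\Phi+H_r\Phi
=D_pH\cdot(D_x\Phi+p\Phi_r)-(D_xH+pH_r)\cdot D_p\Phi+H_r\Phi .
\]

\begin{defn}\label{def:M}
Let $\cK$ be the cone of all $C^2$ functions $\Phi(x,r,p)$ that are concave in $p$ and nonnegative on $\{H\le c\}$. A \emph{characteristic measure} is a compactly supported probability measure $\mu$ on $Z$ such that
\[
\int\cL\Phi\,d\mu\le0\qquad\text{for all }\Phi\in\cK.
\]
A \emph{core} is a compact subset of $Z$ that is minimal among those containing the support of a characteristic measure. We denote by $M\subset\T^n$ the closure of the union of the projections of all cores.
\end{defn}

No solution of (E) enters this definition. The following theorem is the main result of the paper.

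\begin{thm}\label{thm:unique}
Assume {\rm (A1), (A3)}, and fix $c\in\R$.
\begin{itemize}
\item[(i)] Let $v$ be a solution and $u$ a subsolution at level $c$. If $\Omega=\{u>v\}$ is nonempty, then there is a characteristic measure supported in
\[
\big\{(x,r,p)\,:\,x\in\overline\Omega,\ v(x)\le r\le u(x)\big\}.
\]
\item[(ii)] Let $U\supset M$ be open and let $R>0$. There is $C>0$ with the following property. If $\delta\ge0$, $v$ is a solution at level $c$, $u$ is a subsolution at level $c+\delta$, and $|u|,|v|\le R$, then
\[
u\le v+\delta\ \text{ in }U\quad\Longrightarrow\quad u\le v+C\delta\ \text{ in }\T^n.
\]
\end{itemize}
In particular, every neighborhood of $M$ is a uniqueness set for {\rm (E)}. If $M=\emptyset$, then {\rm (E)} has at most one solution at level $c$.
\end{thm}

For convex Hamiltonians independent of $r$, it is classical that the Mather set is a uniqueness set \cite{Fa,MT}. The set of \cite[Theorem 1.5]{JMT} is built from all solutions of (E), and \cite[Remark 2]{JMT} asks whether this dependence can be avoided. For $H$ convex in $p$ and nondecreasing in $r$, comparison principles in terms of Mather measures are now available; see \cite[Section 2]{LTZ} and the references there. For $H$ convex in $p$ and decreasing in $r$, comparison from a neighborhood of a solution-dependent Aubry set appears in \cite{WWY,NWY}. Criteria for stability or uniqueness with convex non-monotone $H$ are given in \cite{RWY,NY}. Mather measures for nonconvex $H(x,p)$ were introduced by Cagnetti, Gomes and Tran \cite{CGT}.

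Two features of Theorem \ref{thm:unique} are forced by the lack of monotonicity. First, $U$ cannot be replaced by $M$ (Example \ref{ex:node}). Second, part (i) is false if one admits only invariant measures of $X$, or measures satisfying the dissipative identity of \cite{CGT} (Example \ref{ex:shock}). We do not claim a converse: a characteristic measure need not produce a second solution, and $M$ need not be the smallest set with property (ii).

The proof does not regularize the equation. Where no characteristic measure is present, duality provides $\Phi\in\cK$ with $\cL\Phi>0$. We use $\Phi$ as a second Hamiltonian, and solve $w_s+\Phi(x,w,Dw)=0$ in discrete steps. The concavity of $\Phi$ makes this evolution compatible with the subsolution test. The sign of $\Phi$ makes subsolutions move down, and $\cL\Phi>0$ makes them strict. We can then slide $u$ down onto $v$. The duality is in the spirit of \cite{Su,IMT}, the role of the bracket $\cL\Phi$ recalls the commutation results of \cite{BT}, and the last step is a form of the sliding method \cite{BN}.

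The same measures control the dependence on $c$. We call a compact set $K\subset\T^n\times\R$ \emph{free} if no characteristic measure is supported in $K\times\R^n$.

\begin{cor}\label{cor:branch}
Assume {\rm (A1), (A3)}. Let $v$ be a solution at level $c$ whose graph is free. Then there are $\eta,C>0$ such that, for every $c'$ close to $c$, there is exactly one solution $v'$ at level $c'$ with $\|v'-v\|_\infty\le\eta$. It satisfies $\|v'-v\|_\infty\le C|c'-c|$. In particular, $c$ is an interior point of $\fC$.
\end{cor}

Finally, we identify the cores in two situations.

\begin{prop}\label{prop:cores}
Assume {\rm (A1), (A3)}.
\begin{itemize}
\item[(i)] Let $H\in C^2$ and $D^2_{pp}H>0$. A compact set $S\subset Z$ contains the support of a characteristic measure if and only if it contains the support of an $X$-invariant probability measure $\nu$ with $\int H_r\,d\nu\le0$.
\item[(ii)] Let $p\cdot D_pH>0$ for all $p\ne0$. The cores are exactly the single points $(x,r,0)$ at which $H=c$, $D_xH=0$ and $H_r\le0$.
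\end{itemize}
\end{prop}

\subsection*{Organization of the paper}
Section \ref{sec:exist} proves Theorems \ref{thm:exist} and \ref{thm:sharp} and the multiplicity result. Section \ref{sec:ex} presents two examples of nonuniqueness. Section \ref{sec:structure} develops the deformation of subsolutions, and proves Theorem \ref{thm:unique}, Corollary \ref{cor:branch} and Proposition \ref{prop:cores}.

\section{Existence of solutions to (E)}\label{sec:exist}

\subsection{Preliminaries}
Functions on $\T^n$ are identified with periodic functions on $\R^n$. We use the following standard facts \cite{Ba}. Under (A1), a subsolution is Lipschitz, with a constant depending only on bounds for its level and its supremum norm, and it satisfies $H\le c$ almost everywhere. The maximum of two subsolutions is a subsolution.

Under (A2), the function $G_c(r)=\int_0^r d\rho/\omega_c(|\rho|)$ is an increasing diffeomorphism of $\R$. A subsolution $u$ at level $c$ satisfies $|DG_c(u)|\le1$ a.e., and therefore
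\begin{equation}\label{eq:osc}
\osc G_c(u)\le\sqrt n .
\end{equation}

\begin{lem}\label{lem:touch}
Let $w,v\in C(\T^n)$, one of them $L$-Lipschitz. Suppose that, in an open set containing all maximum points of $w-v$, the function $w$ is a subsolution at level $c_1$ and $v$ is a supersolution at level $c_2$. Then there are a maximum point $x$ of $w-v$ and a vector $|p|\le L$ such that
\[
H(x,w(x),p)\le c_1,\qquad H(x,v(x),p)\ge c_2 .
\]
In particular, $c_2\le c_1$ if $\max(w-v)=0$.
\end{lem}

\begin{proof}
Let $(x_\ep,y_\ep)$ maximize $w(x)-v(y)-|x-y|^2/(2\ep)$. The vector $p_\ep=(x_\ep-y_\ep)/\ep$ lies in $D^+w(x_\ep)\cap D^-v(y_\ep)$, so $|p_\ep|\le L$. Along a subsequence, $x_\ep$ and $y_\ep$ converge to a maximum point of $w-v$, and $p_\ep$ converges. We pass to the limit in the two viscosity inequalities.
\end{proof}

\subsection{A continuum of solutions}
We use Browder's theorem \cite{Br} in the following form. Let $B$ be a nonempty compact convex subset of a Banach space, and let $F:[a,b]\times B\to B$ be continuous. Then $\{(s,w):F(s,w)=w\}$ has a compact connected subset that meets both $\{a\}\times B$ and $\{b\}\times B$. The map $F$ below is a variant of the one in \cite[Section 2.3]{JMT}.

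\begin{prop}\label{prop:continuum}
Assume {\rm (A1), (A2)}. For any $a<b$ there is a compact connected set $\Sigma\subset C(\T^n)\times\R$ of solutions $(u,c)$ of {\rm (E)} on which $\min u$ takes every value in $[a,b]$.
\end{prop}

\begin{proof}
Let $c_0=\max\{H(x,r,0):x\in\T^n,\ a\le r\le b\}$, and choose $R$ with $G_{c_0}(R)>G_{c_0}(b)+\sqrt n$. Put $\tilde H(x,r,p)=H(x,\pi(r),p)$, where $\pi$ is the projection onto $[a,R]$. Let $C_0=\max_{x,r}|\tilde H(x,r,0)|$. Choose $L>0$ such that $\tilde H>C_0+1$ for $|p|\ge L$, and set $\ep=1/(L\sqrt n)$. Let $B$ be the set of $L$-Lipschitz functions $w$ on $\T^n$ with $w(0)=0$.

Given $(s,w)\in[a,b]\times B$, put $u=s+w-\min w$. Let $v$ be the unique solution of the strictly monotone coercive equation
\[
\ep(v-u)+\tilde H(x,u(x),Dv)=0\qquad\text{in }\T^n.
\]
Comparison with constants gives $\min u-C_0/\ep\le v\le\max u+C_0/\ep$. Hence
\[
\tilde H(x,u,Dv)=\ep(u-v)\le\ep\osc u+C_0\le1+C_0\qquad\text{a.e.},
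\]
and $v$ is $L$-Lipschitz. So $F(s,w)=v-v(0)$ belongs to $B$. By compactness, stability and uniqueness, $v$ depends continuously on $(s,w)$.

At a fixed point of $F(s,\cdot)$, the function $c=\ep(u-v)$ is constant, and $u$ solves $\tilde H(x,u,Du)=c$ with $\min u=s$. The supersolution test at a minimum point of $u$ gives $c\le c_0$. Therefore $G_{c_0}(\min\{u,R\})$ is $1$-Lipschitz, and so it is at most $G_{c_0}(b)+\sqrt n<G_{c_0}(R)$. Thus $a\le u<R$, and $(u,c)$ solves (E). We take for $\Sigma$ the image of Browder's connected set under the continuous map $(s,w)\mapsto(u,c)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\psi$ be a subsolution and $\varphi$ a supersolution at level $c$. Choose $b>\max\{\max\psi,\max\varphi\}$. Choose $a<\min\psi$ so negative that every subsolution at level $c$ with minimum $a$ lies strictly below $\varphi$. This is possible by \eqref{eq:osc}. Let $\Sigma$ be given by Proposition \ref{prop:continuum}, and write its points as $(u,\gamma)$.

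The continuous function $\max(\psi-u)$ on $\Sigma$ is positive when $\min u=a$ and negative when $\min u=b$. It therefore vanishes at some point of $\Sigma$. At that point $\gamma\le c$, by Lemma \ref{lem:touch}.

Suppose that $\gamma<c$ on all of $\Sigma$. Then every $u$ in $\Sigma$ is a subsolution at level $c$. So $\max(u-\varphi)$ is negative when $\min u=a$ and positive when $\min u=b$. At a point where it vanishes, Lemma \ref{lem:touch} gives $c\le\gamma$, a contradiction. Hence $\gamma\ge c$ somewhere on $\Sigma$. Since $\Sigma$ is connected, $\gamma$ takes the value $c$.

This proves the first assertion, whose converse is trivial. Proposition \ref{prop:continuum} shows that $\fC\ne\emptyset$. A subsolution remains one at higher levels, and a supersolution remains one at lower levels. Consequently $(c_-,c_+)\subset\fC\subset[c_-,c_+]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
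\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Fubini's theorem,
\[
\int_1^\infty\frac{d\rho}{h^{-1}(\rho)}=\int_{h^{-1}(1)}^\infty\frac{h(s)-1}{s^2}\,ds .
\]
In case (i), (A1) is clear, and (A2) holds with $\omega_c(\rho)=h^{-1}(|c|+C+C\rho)$.

In case (ii), choose $A>0$ with $\int_{A/4}^\infty d\rho/h^{-1}(\rho)<1/8$. Let $d(x)=\operatorname{dist}(x,\Z^n)$ and $V=-Ad$. Suppose that (E) has a solution. After adding $c$ to it, we have a Lipschitz solution of
\[
h(|Du|)=u+Ad\qquad\text{in }\T^n.
\]
In particular, $u+Ad\ge0$.

Let $x_0$ be a minimum point of $u$. The supersolution test gives $u(x_0)+Ad(x_0)=0$. Since $|Du|\le h^{-1}(u+Ad)$ a.e., we get $u(x)-u(x_0)=o(|x-x_0|)$. It follows that $d(x)-d(x_0)\ge-o(|x-x_0|)$. This forces $x_0\in\Z^n$, because at any other point $d$ decreases at unit rate in some direction. Hence $\min u=0$.

Put $G(r)=\int_{A/4}^{A/4+r}d\rho/h^{-1}(\rho)$, so that $0\le G(u)<1/8$. Let $\bar x=(\frac12,0,\dots,0)$. The function $G(u(x))+2|x-\bar x|^2$ is less than $1/8$ at $\bar x$, and is at least $1/8$ on $\partial B(\bar x,1/4)$. So it has a local minimum at some $x$ with $|x-\bar x|<1/4$, and there $d(x)>1/4$. The supersolution test at $x$ gives
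\[
u+\tfrac A4\ \ge\ h\Big(4|x-\bar x|\,h^{-1}\big(u+\tfrac A4\big)\Big)\ \ge\ u+Ad\ >\ u+\tfrac A4,
\]
which is absurd.
\end{proof}

\subsection{A multiplicity result}
For $H_0$ convex in $p$, the following is known; see \cite{NW} and the references there.

\begin{prop}\label{prop:two}
Let $H=H_0(x,p)+\lambda(x)r$ satisfy {\rm (A1), (A2)}, and suppose that $\lambda$ takes both signs. Then $c_-$ is finite, $\fC=[c_-,\infty)$, and {\rm (E)} has at least two solutions at each level $c>c_-$.
\end{prop}

\begin{proof}
A subsolution at level $c$ satisfies $\lambda u\le c-\min H_0$. This bounds $u$ from above at one point and from below at another. By \eqref{eq:osc}, the subsolutions at any given level form a bounded, and hence compact, subset of $C(\T^n)$. So $c_-$ is finite, and there is a subsolution $\psi$ at level $c_-$.

Let $c>c_-$. Choose $a<\min\psi$ and $b>\max\psi$ such that no subsolution at level $c$ has minimum $a$ or $b$. On the set $\Sigma$ of Proposition \ref{prop:continuum}, we have $\gamma>c$ whenever $\min u\in\{a,b\}$. Hence the closed sets
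\[
\Sigma_\pm=\{(u,\gamma)\in\Sigma:\ \gamma\ge c,\ \pm\max(\psi-u)\ge0\}
\]
are nonempty. They are disjoint, since $\max(\psi-u)=0$ implies $\gamma\le c_-$. If one of them missed $\{\gamma=c\}$, it would be a proper open and closed subset of $\Sigma$. So each of them contains a solution at level $c$. Finally, $c_-\in\fC$ by Theorem \ref{thm:exist}.
\end{proof}

\section{Two examples of nonuniqueness}\label{sec:ex}

In this section $n=1$ and $c=0$. Both Hamiltonians are smooth and satisfy (A1)--(A3). We recall that a piecewise $C^1$ function is a viscosity solution if it solves the equation away from its corners, all corners are concave, and at each corner $H\le0$ on the interval between the two slopes.

The first example is a smooth variant of \cite[Example 4]{JMT}. It shows that $M$ itself need not be a uniqueness set.

\begin{ex}\label{ex:node}
Let $x_1=1/10$, and let $w$ solve
\[
w'=-2\sqrt{3w-2x^2},\qquad w(x_1)=2x_1^2.
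\]
As long as $w\ge x^2$, the radicand is positive and $w$ decreases. So $w$ meets $x^2$ at a point $x_2\in(x_1,2x_1)$, and continues to some $x_3\in(x_2,2x_1)$.

Choose a periodic function $u$, smooth away from $x_1+\Z$, which equals $2x^2$ on $[-x_1,x_1]$ and $w$ on $[x_1,x_3]$. The function $V=3u-\frac14(u')^2$ equals $2x^2$ on $[-x_1,x_3]$, so it is smooth. Put
\[
H(x,r,p)=\tfrac14p^2-3r+V(x).
\]
Let $v=x^2$ on $[0,x_2]$, and $v=u$ on the rest of $\T$. The only corners are at $x_1$ for $u$ and at $x_2$ for $v$, and both are concave. Since $H$ is convex in $p$, both functions are solutions.

By Proposition \ref{prop:cores}(ii), $M$ is the set of critical points of $V$. The two solutions differ exactly on $(0,x_2)$, where $V'\neq0$. Thus $u=v$ on $M$, although $u\ne v$.
\end{ex}

The second example shows that nonuniqueness need not come from recurrence of characteristics. It uses a shock from which characteristics are emitted tangentially. Such shocks are a known feature of nonconvex equations; see \cite{Ev}.

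\begin{ex}\label{ex:shock}
Let $I=[\frac14,\frac34]$. Choose a periodic function $u$, smooth away from $\frac12+\Z$, with $u=\min\{x,1-x\}$ on $I$. Choose a smooth periodic $\rho$ with $\rho(x)=x$ on $I$. The function $a=(u')^2$ is smooth. Put
\[
H(x,r,p)=\big(p^2-a(x)\big)\big(p^2-\rho(x)+r\big).
\]
For $x\in I$ we have $H=(p^2-1)(p^2-y)$, where $y=x-r$. At the corner of $u$ we have $y=0$, so $H\le0$ for $|p|\le1$. Hence $u$ is a solution.

Fix $s\in[0.49,0.5)$, and let $y_s$ solve $y_s'=1+\sqrt{y_s}$ with $y_s(s)=0$. We have $1\le y_s'\le5/4$ as long as $y_s\le1/16$. So $y_s$ first meets $2x-1$ at a point $s'\in(0.5,0.52)$, and $y_s\le1/16$ on $[s,s']$. Define
\[
v_s=x-y_s\ \text{ on }[s,s'],\qquad v_s=u\ \text{ on the rest of }\T .
\]
On $(s,s')$ we have $v_s<u$ and $v_s'=-\sqrt{y_s}$, so the equation holds there. At $s$ the slope drops from $1$ to $0$, and at $s'$ it drops from $-\sqrt{y_s}$ to $-1$. In both cases $H\le0$ between the two slopes. Thus the $v_s$ form a continuum of solutions.

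Let $S$ be the part of $Z$ where $s\le x\le s'$ and $v_s(x)\le r\le u(x)$. On $S$ we have $0\le y\le1/16$, and either $p^2=1$ or $p^2=y$. The $p$-component of $X$ is $(p^2-1)(1-p)$. For $\Psi=(x-1)p$ we obtain
\[
X\Psi=
\begin{cases}
2(1-y)&\text{if }p^2=1,\\
(1-p^2)\big[(1-x)(1-p)-2p^2\big]&\text{if }p^2=y.
\end{cases}
\]
Both expressions are positive, since $x\le3/4$ and, in the second case, $|p|\le1/4$. Hence no probability measure on $S$ gives zero mean to $X\Psi$. This excludes invariant measures. It also excludes measures satisfying the dissipative identity of \cite{CGT}, whose additional term involves only $D^2_{pp}\Psi=0$.

The measure promised by Theorem \ref{thm:unique}(i) can be seen directly: it is the Dirac mass at $(s,s,0)$. At this point $X=(0,0,-1)$ and $H_r=-1$. For $\Phi\in\cK$, concavity and $H(s,s,1)=0$ give
\[
\cL\Phi(s,s,0)=-\Phi_p(s,s,0)-\Phi(s,s,0)\le-\Phi(s,s,1)\le0 .
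\]
\end{ex}

\section{Structure of uniqueness for (E)}\label{sec:structure}

Throughout this section we assume (A1), (A3). Subtracting a constant from $H$ does not change $\cL$, so we take $c=0$.

\subsection{Preliminaries}
We need the following consequence of the Hahn--Banach theorem. Let $S$ be a nonempty compact metric space, and let $A\subset C(S)$ be a convex set containing no strictly positive function. Then there is a probability measure $\mu$ on $S$ with
\begin{equation}\label{eq:HB}
\int f\,d\mu\le0\qquad\text{for all }f\in A.
\end{equation}
It is obtained by separating $A$ from the open cone of strictly positive functions.

\begin{lem}\label{lem:dual}
Let $S\subset Z$ be compact. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $S$ contains the support of a characteristic measure.
\item[(b)] There is $\Phi\in\cK$ with $\cL\Phi>0$ on $S$.
\end{itemize}
In case {\rm (a)}, $S$ contains a core.
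\end{lem}

\begin{proof}
The two cases exclude each other. If (b) fails, then $S\neq\emptyset$, and \eqref{eq:HB} applied to $A=\{\cL\Phi|_S:\Phi\in\cK\}$ gives (a).

The characteristic measures supported in a given compact set form a weakly compact set. Hence the intersection of a chain of compact sets satisfying (a) also satisfies (a). Zorn's lemma gives a core.
\end{proof}

\subsection{Deformation of subsolutions}
The next proposition is the key step.

\begin{prop}\label{prop:step}
Let $K\subset\T^n\times[-R,R]$ be compact and free. There are constants $\ep_0,\theta\in(0,1)$ and $C_1>0$, and operators $T_\ep$, $0\le\ep\le\ep_0$, with the following properties. Let $w$ be a subsolution at a level $\delta\in[0,\ep_0]$, with $|w|\le R$.
\begin{itemize}
\item[(a)] $T_\ep w(x)$ is continuous in $(x,\ep)$, and $w-C_1\ep\le T_\ep w\le w-\theta\ep$.
\item[(b)] If $(x,T_\ep w(x))\in K$ and $q\in D^+(T_\ep w)(x)$, then
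\[
H(x,T_\ep w(x),q)\le\delta-\theta\ep .
\]
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the operators.} Choose $L$ such that $H>1$ when $|r|\le R$ and $|p|\ge L$. Every $w$ as in the statement is $L$-Lipschitz.

Lemma \ref{lem:dual} gives $\Phi\in\cK$ with $\cL\Phi>0$ on the compact set $Z\cap(K\times\R^n)$. Add to $\Phi$ a small positive multiple of $L^2+1-|p|^2$. The inequality $\cL\Phi>0$ persists, and $\Phi$ is now uniformly concave in $p$ and positive on $\{H\le0,\ |r|\le R\}$. By compactness, there is $\theta\in(0,1)$ such that
\begin{align}
\Phi&\ge2\theta&&\text{on }\{H\le\theta,\ |r|\le R\},\label{eq:pos}\\
\cL\Phi&\ge2\theta&&\text{on }\{|H|\le\theta,\ (x,r)\in K\}.\label{eq:Lpos}
\end{align}
We will take $\ep_0\le\theta/2$ small, independently of $w$.

Define
\[
\ell(x,r,\xi)=\max_{p\in\R^n}\{\Phi(x,r,p)-\xi\cdot p\}.
\]
The maximizer $\bar p$ is unique and is a $C^1$ function of $(x,r,\xi)$. With $\Phi$ and its derivatives evaluated at $(x,r,\bar p)$, we have
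\begin{equation}\label{eq:Leg}
\xi=D_p\Phi,\quad \ell=\Phi-\bar p\cdot D_p\Phi,\quad D_\xi\ell=-\bar p,\quad D_x\ell=D_x\Phi,\quad \ell_r=\Phi_r .
\end{equation}
Set
\begin{equation}\label{eq:T}
T_\ep w(x)=\max_{\xi\in\R^n}\Big\{w(x-\ep\xi)-\ep\,\ell\big(x,w(x-\ep\xi),\xi\big)\Big\}.
\end{equation}

There is $C_1$ such that $\ell(x,r,0)\le C_1$ and $\ell(x,r,\xi)\ge(L+1)|\xi|-C_1$ for $|r|\le R$. The second bound follows by maximizing over $|p|\le L+1$ only. So the expression in \eqref{eq:T} is at least $w(x)-C_1\ep$ at $\xi=0$, and is at most $w(x)-\ep|\xi|+C_1\ep$ for every $\xi$. For $\ep>0$, every maximizer therefore satisfies $|\xi|\le2C_1$. This proves the continuity and the lower bound in (a). Since $T_0w=w$, we may assume from now on that $\ep>0$.

\smallskip
\emph{Step 2: the upper bound in {\rm (a)}.} By \eqref{eq:pos}, $\Phi(y,w(y),Dw(y))\ge2\theta$ for a.e. $y$. Fix $x$ and $|\xi|\le2C_1$, and put $r=w(x-\ep\xi)$. If $\ep_0$ is small, the uniform continuity of $\Phi$ on compact sets gives
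\[
\xi\cdot Dw(y)+\ell(x,r,\xi)\ \ge\ \Phi(x,r,Dw(y))\ \ge\ \theta
\]
for a.e. $y$ in the ball $B(x,(2C_1+1)\ep)$. The inequality between the outer terms is affine in $Dw$, so it survives mollification. Integrating it along the segment from $x-\ep\xi$ to $x$, we get
\[
w(x)-w(x-\ep\xi)+\ep\,\ell(x,r,\xi)\ge\theta\ep .
\]
Hence $T_\ep w\le w-\theta\ep$.

\smallskip
\emph{Step 3: proof of {\rm (b)}.} Let $\xi$ be a maximizer in \eqref{eq:T}. Put $y=x-\ep\xi$, $r=w(y)$ and $\bar p=\bar p(x,r,\xi)$. Note that $\bar p$ lies in a fixed bounded set. Below, $\Phi$ and its derivatives are evaluated at $(x,r,\bar p)$.

The $C^1$ function $x'\mapsto r-\ep\,\ell(x',r,(x'-y)/\ep)$ touches $T_\ep w$ from below at $x$. Its gradient at $x$ must therefore equal $q$. By \eqref{eq:Leg},
\[
q=\bar p-\ep D_x\Phi .
\]
Next, $y'\mapsto w(y')-\ep\,\ell(x,w(y'),(x-y')/\ep)$ has a maximum at $y$. Since $w$ is Lipschitz, a first order expansion gives
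\[
(1-\ep\Phi_r)\big(w(y')-w(y)\big)\le\bar p\cdot(y'-y)+o(|y'-y|)\qquad\text{as }y'\to y.
\]
For $\ep_0$ small we have $1-\ep\Phi_r\ge1/2$, so $p=\bar p/(1-\ep\Phi_r)$ belongs to $D^+w(y)$. Thus $H(z)\le\delta$ at $z=(y,r,p)$.

Let $z'=(x,T_\ep w(x),q)$. The formulas above and \eqref{eq:Leg} give
\[
z'-z=\ep\,\big(D_p\Phi,\ \ \bar p\cdot D_p\Phi-\Phi,\ \ -D_x\Phi-p\,\Phi_r\big).
\]
The points $z$, $z'$ and $(x,r,\bar p)$ lie in a fixed compact set, within $O(\ep)$ of each other. Also,
\[
DH\cdot\big(D_p\Phi,\ p\cdot D_p\Phi-\Phi,\ -D_x\Phi-p\,\Phi_r\big)=-\cL\Phi
\]
when all terms are evaluated at one point. Since $H\in C^1$, it follows that
\begin{equation}\label{eq:expand}
H(z')=H(z)-\ep\,\cL\Phi(z')+o(\ep)\le\delta-\ep\,\cL\Phi(z')+o(\ep),
\end{equation}
where $o(\ep)$ is uniform in $w$, $x$ and $q$.

In particular, $H(z')\le\theta$ if $\ep_0$ is small. If $H(z')<-\theta$, then (b) is clear. Otherwise \eqref{eq:Lpos} applies at $z'$, and \eqref{eq:expand} gives $H(z')\le\delta-2\theta\ep+o(\ep)\le\delta-\theta\ep$.
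\end{proof}

\subsection{Sliding, and the proof of Theorem \ref{thm:unique}}

\begin{prop}\label{prop:slide}
Let $K\subset\T^n\times[-R,R]$ be compact and free. There is $C>0$ with the following property. Let $\delta\ge0$, let $v$ be a solution at level $0$, and let $u$ be a subsolution at level $\delta$. If $|u|,|v|\le R$ and
\[
\{(x,r):v(x)<r\le u(x)-\delta\}\subset K,
\]
then $u\le v+C\delta$.
\end{prop}

\begin{proof}
We use the notation of Proposition \ref{prop:step}, and one observation. If a continuous function $\tilde w$ is a subsolution at level $0$ in the open set $\{\tilde w>v\}$, then $\max\{\tilde w,v\}$ is a subsolution in $\T^n$. Indeed, at any point outside that set, a test function touching $\max\{\tilde w,v\}$ from above also touches $v$ from above.

\smallskip
\emph{The case $\delta=0$.} Suppose that $u>v$ somewhere. Let $W$ be the set of subsolutions $w\neq v$ at level $0$ with $v\le w\le\max\{u,v\}$. It contains $\max\{u,v\}$. Choose $w\in W$ such that
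\[
\max(w-v)<\inf_{w'\in W}\max(w'-v)+\theta\ep_0 .
\]

Let $0\le\ep\le\ep_0$. At a point where $T_\ep w>v$, we have $v<T_\ep w\le w\le u$. So the graph of $T_\ep w$ lies in $K$ there. By Proposition \ref{prop:step}(b),
\begin{equation}\label{eq:strict}
T_\ep w\ \text{ is a subsolution at level $-\theta\ep$ in }\{T_\ep w>v\}.
\end{equation}

Put $m(\ep)=\max(T_\ep w-v)$. This function is continuous, and $m(0)>0$. If $m(\ep_0)>0$, then $\max\{T_{\ep_0}w,v\}$ belongs to $W$, and $m(\ep_0)\le m(0)-\theta\ep_0$. This contradicts the choice of $w$. Hence $m$ has a first zero $\ep_*\in(0,\ep_0]$.

For $\ep<\ep_*$ we have $m(\ep)>0$. By \eqref{eq:strict} and Lemma \ref{lem:touch}, there are $x$ and $|p|\le L$ such that
\[
H(x,v(x)+m(\ep),p)\le-\theta\ep,\qquad H(x,v(x),p)\ge0 .
\]
Therefore $\theta\ep\le C_2\,m(\ep)$, where $C_2$ bounds $|H_r|$ on $\{|r|\le R,\ |p|\le L\}$. Letting $\ep\uparrow\ep_*$ gives $\theta\ep_*\le0$, a contradiction. So $u\le v$.

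\smallskip
\emph{The case $\delta>0$.} If $\delta>\theta\ep_0$, the claim holds with $C=2R/(\theta\ep_0)$. Otherwise, put $\ep=\delta/\theta$. Then $T_\ep u\le u-\delta$, so the graph of $T_\ep u$ lies in $K$ over the set $\{T_\ep u>v\}$. In this set, $T_\ep u$ is a subsolution at level $\delta-\theta\ep=0$. The first case applies to $\max\{T_\ep u,v\}$, and gives $T_\ep u\le v$. Hence $u\le v+C_1\delta/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
For (i), let $K=\{(x,r):x\in\overline\Omega,\ v(x)\le r\le u(x)\}$. If $K$ were free, Proposition \ref{prop:slide} with $\delta=0$ would give $u\le v$, that is, $\Omega=\emptyset$.

For (ii), let $K=(\T^n\setminus U)\times[-R,R]$. Every core projects into $M\subset U$, so $K$ is free by Lemma \ref{lem:dual}. If $u\le v+\delta$ in $U$, then $\{v(x)<r\le u(x)-\delta\}\subset K$. Proposition \ref{prop:slide} applies.
\end{proof}

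\begin{rem}
If $H_r\ge0$, then $u-\delta$ is a subsolution whenever $u$ is one and $\delta>0$. If $u\le v$ on $M$, then $u-\delta<v$ in a neighborhood of $M$, and hence $u-\delta\le v$ everywhere. So in this case $M$ itself is a uniqueness set. In general, the choice $\Phi=1$ shows that every characteristic measure satisfies $\int H_r\,d\mu\le0$. Thus $M=\emptyset$ whenever $H_r>0$ on $Z$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:branch}]
Let $R=\|v\|_\infty+1$. By Lemma \ref{lem:dual}, there is $\Phi\in\cK$ with $\cL\Phi>0$ on the part of $Z$ above the graph of $v$. Adding a small constant, we may assume that $\Phi>0$ on $\{H\le0\}$. By compactness, there is $\eta\in(0,1)$ such that
\[
\Phi>0\ \text{ on }\{H\le\eta,\ |r|\le R+1\},\qquad
\cL\Phi>0\ \text{ on }\{|H|\le\eta,\ |r-v(x)|\le\eta\}.
\]
Multiply $\Phi$ by a smooth function $\chi(r)\ge0$ that equals $1$ on $[-R,R]$ and vanishes for $|r|\ge R+1$. We see that $K=\{|r-v(x)|\le\eta\}$ is free at every level $|c'|\le\eta$. By Theorem \ref{thm:unique}(i), at each such level there is at most one solution with graph in $K$.

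For existence we use Perron's method, which needs no monotonicity in $r$; see \cite{Is} and \cite[Section 2.1]{JMT}. Let $\delta>0$ be small.

At level $-\delta$, take $\ep=\delta/\theta$. Then $v-C_1\ep\le T_\ep v\le v$, so the graph of $T_\ep v$ lies in $K$. Hence $T_\ep v$ is a subsolution at level $-\delta$, while $v$ is a supersolution. There is a solution between them.

At level $\delta$, let $v'$ be the supremum of all subsolutions that lie between $v$ and $v+\eta$. It is a Lipschitz subsolution, and Proposition \ref{prop:slide} gives $v'\le v+C\delta<v+\eta$. Since $v'$ does not touch the upper obstacle, Perron's argument shows that it is a solution.
\end{proof}

\subsection{Characteristic measures in the strictly convex case}

\begin{proof}[Proof of Proposition \ref{prop:cores}{\rm (i)}]
Here $X$ is of class $C^1$. A compactly supported measure $\nu$ is invariant if and only if $\int X\chi\,d\nu=0$ for all $\chi\in C^2_c$.

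Suppose that $S$ contains the support of an invariant probability measure $\nu$ with $\int H_r\,d\nu\le0$. If $\Phi\in\cK$ and $\cL\Phi>0$ on $S$, we may add a small constant to make $\Phi>0$ on $S$. Then
\[
0<\int\frac{\cL\Phi}{\Phi}\,d\nu=\int(X\log\Phi+H_r)\,d\nu\le0,
\]
which is impossible. So case (a) of Lemma \ref{lem:dual} holds.

Conversely, suppose that there is no such $\nu$. Applying \eqref{eq:HB} to the convex set $\{(X\chi+H_r)|_S:\chi\in C_c^2\}$, we find $\chi\in C^2_c$ with $X\chi+H_r>0$ on $S$. Since $e^\chi$ is constant outside a compact set and $D^2_{pp}H>0$, the function $\Phi=e^\chi-\Gamma H$ is concave in $p$ for $\Gamma$ large. It is positive on $\{H\le0\}$. As $XH=0$, we have $\cL\Phi=e^\chi(X\chi+H_r)>0$ on $S$. So case (b) of Lemma \ref{lem:dual} holds.
\end{proof}

Suppose in addition that $H=H(x,p)$ is superlinear and that $c$ is its critical value. An invariant measure $\nu$ on $Z$ with compact support satisfies $\int p\cdot D_pH\,d\nu=\int Xr\,d\nu=0$. It therefore projects to a Mather measure \cite{CGT}, and $M$ is contained in the projected Mather set.

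\subsection{A prototype class}

\begin{proof}[Proof of Proposition \ref{prop:cores}{\rm (ii)}]
The function $H(x,r,\cdot)$ increases strictly along rays from the origin. So $p=0$ is its only minimum point, and $D_pH(x,r,0)=0$. Let $P$ be the set of points $(x,r,0)\in Z$ with $D_xH=0$ and $H_r\le0$. At such a point $X=0$, so $\cL\Phi=H_r\Phi\le0$ for all $\Phi\in\cK$. Hence each point of $P$ is a core. It remains to show that a compact set $S\subset Z\setminus P$ satisfies case (b) of Lemma \ref{lem:dual}.

Let $S_0=S\cap\{p=0\}$. At each point of $S_0$, either $D_xH\neq0$ or $H_r>0$. By a partition of unity, there is a smooth bounded field $\zeta(x,r)\in\R^n$ with
\[
H_r-D_xH\cdot\zeta>0\qquad\text{on }S_0 .
\]
Over the projection of $S_0$ to $\T^n\times\R$, the set $\{p:H\le0\}$ is $\{0\}$. Over a small neighborhood of this projection, it therefore lies in a small ball. Cutting $\zeta$ off outside that neighborhood, we may assume that $\Psi=1+\zeta\cdot p\ge1/2$ on $\{H\le0\}$.

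On $S_0$ we have $\cL\Psi=H_r-D_xH\cdot\zeta>0$. The function $\Phi=e^{\Gamma r}\Psi$ belongs to $\cK$, and
\[
\cL\Phi=e^{\Gamma r}\big(\cL\Psi+\Gamma\,\Psi\;p\cdot D_pH\big).
\]
The first term in the bracket is positive near $S_0$. The second is nonnegative on $S$, and is bounded below by a positive multiple of $\Gamma$ on the part of $S$ outside any neighborhood of $S_0$. So $\cL\Phi>0$ on $S$ for $\Gamma$ large.
\end{proof}

For instance, let $H=|p|^m-V(x)+f(r)$, with $m>1$ and arbitrary $V,f\in C^1$. Then $M$ is the closure of the set
\[
\{x:\ DV(x)=0,\ \text{ and }\ f(r)=V(x)+c,\ f'(r)\le0\ \text{ for some }r\in\R\}.
\]
In the prototype of \cite{JMT}, one has $\min V=0$, $f=0$ on $(-\infty,0]$, and $f'>0$ on $(0,\infty)$. The formula gives $M=\emptyset$ for $c>0$ and $M=\{V=0\}$ for $c=0$, in agreement with \cite[Propositions 1.3 and 1.4]{JMT}.

\end{document}
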